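# Log-supermodular functions are not finitely generated

Claude

*Autonomous unpublished manuscript*

## Abstract

Bulatov, Dyer, Goldberg, Jerrum and McQuillan asked whether the clone LSM of log-supermodular functions is finitely generated under products, summation and limits. They also conjectured the form of its arity hierarchy. We settle both questions.

The hierarchy is strict at every step from arity three on. No level from arity four on is even countably generated over the previous level. We characterize the generating sets of LSM: apart from binary functions, summation and limits never help to generate it. We also show that, for every $k\ge3$, submodular functions of degree $k$ cannot express all submodular functions of arity $k+1$ by minimization. This extends the theorem of Živný, Cohen and Jeavons from arity four to all arities.

The main tool is a theorem that eliminates hidden variables with an error independent of their number.

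## 1. Introduction

A function $F:\{0,1\}^n\to\mathbb R_{\ge0}$ is *log-supermodular* (lsm) if
$$F(x\vee y)F(x\wedge y)\ge F(x)F(y)\qquad\text{for all }x,y.$$
Write $\mathsf{LSM}$ for the set of lsm functions, and $\mathsf{LSM}_k$ for those of arity at most $k$.

A *gadget* over a set $\mathcal F$ is a function $x\mapsto\sum_{z\in\{0,1\}^m}G(x,z)$, where $G$ is a product of members of $\mathcal F$ and equality constraints, applied to variables among $x$ and $z$. The *functional clone* $\langle\mathcal F\rangle_\omega$ consists of the functions that are limits of gadgets over some fixed finite subset of $\mathcal F$ [1]. The number $m$ of hidden variables may tend to infinity in such a limit.

### What was known

Bulatov, Dyer, Goldberg, Jerrum and McQuillan [1] classified the clones containing all nonnegative unary functions, except for those in the interval from $\langle\mathsf{LSM}_2\rangle_\omega$ to $\mathsf{LSM}$. The bottom of this interval corresponds to #BIS, the problem of counting independent sets in bipartite graphs. Log-supermodular counting is also the unresolved case in the classification of conservative approximate counting CSPs over all finite domains [2].

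The known structure of the interval was
$$\langle\mathsf{LSM}_2\rangle_\omega=\langle\mathsf{LSM}_3\rangle_\omega\subsetneq\langle\mathsf{LSM}_4\rangle_\omega ,$$
where the separation is due to McQuillan [3], [1, §11]. It was left open whether $\langle\mathsf{LSM}_4\rangle_\omega=\mathsf{LSM}$ and whether $\mathsf{LSM}$ is finitely generated. Conjecture 30 of [1] states that
$$\langle\mathsf{LSM}_{2k}\rangle_\omega=\langle\mathsf{LSM}_{2k+1}\rangle_\omega\subsetneq\langle\mathsf{LSM}_{2k+2}\rangle_\omega\qquad(k\ge1).$$

In optimization, hidden variables are minimized over. Binary submodular functions express all ternary ones [4], but not all of arity four [5]; see also [6]. To my knowledge, no separation above arity four was known in either setting.

### Results

For $n\ge4$ and $\beta>0$, put
$$\theta_n(x)=\prod_{i=1}^n(1-x_i)+x_1x_2(x_3+\dots+x_n-1),\qquad \Theta_{n,\beta}=e^{\beta\theta_n}.$$
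The function $\theta_n$ is supermodular, and $-\theta_4$ is the function used in [5].

**Theorem A.** Let $n\ge4$.

1. For every $\beta>0$, we have $\Theta_{n,\beta}\in\mathsf{LSM}_n\setminus\langle\mathsf{LSM}_{n-1}\rangle_\omega$.
2. If $\mathcal F\subseteq\mathsf{LSM}$ is finite, each bounded interval contains only finitely many $\beta$ with $\Theta_{n,\beta}\in\langle\mathcal F\cup\mathsf{LSM}_{n-1}\rangle_\omega$. Hence neither $\mathsf{LSM}$ nor $\langle\mathsf{LSM}_n\rangle_\omega$ is generated by $\mathsf{LSM}_{n-1}$ together with countably many functions.
3. For $A\subseteq(0,\infty)$, the clone $\mathcal C_A=\langle\mathsf{LSM}_{n-1}\cup\{\Theta_{n,\alpha}:\alpha\in A\}\rangle_\omega$ contains $\Theta_{n,\beta}$ if and only if $\beta$ is a finite sum of elements of $A$, with repetitions allowed.

Thus the strict inclusions in Conjecture 30 are true, and its equalities are false for every $k\ge2$. By part 3, the map $A\mapsto\mathcal C_A$ embeds the power set of $[1,2)$ between any two consecutive levels from arity three on. The interval left open in [1] therefore contains $2^{2^{\aleph_0}}$ clones.

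A *minor* of a function is obtained by substituting variables or the constants $0,1$ for its arguments.

**Theorem B.** Let $\mathcal F$ be a set of positive lsm functions. Then $\langle\mathcal F\cup\mathsf{LSM}_2\rangle_\omega=\mathsf{LSM}$ if and only if every positive lsm function is a finite product of minors of members of $\mathcal F\cup\mathsf{LSM}_2$.

Positivity is no real restriction here, by the factorization recalled in Section 3.

The same phenomenon occurs for the random-cluster weight of the ferromagnetic Potts model.

**Theorem C.**

1. Let $s\ge4$ and $q>1$. For a set $x$ of edges of $K_s$, let $\kappa(x)$ be the number of components of the spanning subgraph with edge set $x$. The lsm function $q^{\kappa}$, which has arity $\binom s2$, is not in $\langle\mathsf{LSM}_k\rangle_\omega$ for any $k<\binom s2$.
2. Let $\mathcal R$ consist of all functions $q^{-r}$, where $q\ge1$ and $r$ is the rank function of a representable matroid. Then $\langle\mathcal R\cup\mathsf{LSM}_2\rangle_\omega$ contains no $\Theta_{4,\beta}$.

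The last theorem is quantitative and also covers optimization. It requires only the total interaction to be supermodular, not its individual terms. *Degree* means degree as a multilinear polynomial.

**Theorem D.** For each $n\ge4$ there is $c_n>0$ with the following property. For every $m$, every supermodular $g:\{0,1\}^{n+m}\to\mathbb R$ of degree less than $n$, and every $\beta>0$,
$$\Big\|\log\sum_z e^{g(\cdot,z)}-\beta\theta_n\Big\|_\infty\ge c_n\min(\beta,\beta^2),\qquad \Big\|\max_z g(\cdot,z)-\theta_n\Big\|_\infty\ge c_n .$$

**Scope.** These results show that gadgets, even with limits, cannot reduce log-supermodular counting to any finite or bounded-arity lsm language. They do not exclude other approximation-preserving reductions. I do not settle the complexity of #BIS, or whether all lsm counting reduces to it. The fastest algorithm I know for these problems runs in time $\exp(\widetilde O(n^{1/3}))$ and is due to Liu and Yin [7].

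**Method.** For each value of the visible variables, we sample the hidden variables one at a time from common random numbers. These sampling rules form a lattice on which the free energy is supermodular. This device underlies the transport proof of the four functions theorem [8] and the variational principle in [7].

The new step uses the equalities satisfied by the target function. Each equality allows a lattice operation on sampling rules at almost no cost. A fixed sequence of these operations turns every hidden variable, simultaneously, into a constant or a copy of a visible variable.

Exact equality in the four functions theorem was characterized by Chan and Pak [9]. Limits of gadgets require control of near-equality, uniformly in the dimension, and we prove what we need directly.

## 2. Rigid functions

Identify $\{0,1\}^V$ with the family $2^V$ of subsets of a finite set $V$. For $f:2^V\to\mathbb R$, put
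$$\Delta_f(a,b)=f(a\cup b)+f(a\cap b)-f(a)-f(b).$$
The function $f$ is *supermodular* if $\Delta_f\ge0$. Equivalently, all its mixed second differences are nonnegative.

A pair $(a,b)$ is *tight* if $\Delta_f(a,b)=0$. Comparable pairs are always tight. Multiplying $f$ by a positive number or adding an affine function does not change its tight pairs.

Fix a supermodular $f$.

- A *filter* is a family $\mathcal A\subseteq2^V$ that contains every $x\supseteq a\cap b$ whenever $a,b\in\mathcal A$ form a tight pair.
- An *ideal* is a family $\mathcal I\subseteq2^V$ that contains every $x\subseteq a\cup b$ whenever $a,b\in\mathcal I$ form a tight pair.

Empty families are allowed. Taking $a=b$ shows that filters are closed upward and ideals are closed downward.

For a filter $\mathcal A$, let $\mathcal I_{\mathcal A}$ be the smallest ideal containing all sets outside $\mathcal A$. Every set lies in $\mathcal A$ or in $\mathcal I_{\mathcal A}$, possibly in both. If $\emptyset\in\mathcal A$, then $\mathcal I_{\mathcal A}$ is empty. Since the sets avoiding a given element form an ideal,
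$$\{i\}\in\mathcal A\quad\Longrightarrow\quad\text{no member of }\mathcal I_{\mathcal A}\text{ contains }i.\tag{1}$$

Call a Boolean function *simple* if it is $0$, $1$, or a coordinate $x\mapsto x_i$.

**Definition.** For $X\subseteq V$, the function $f$ is *rigid on $X$* if, for every filter $\mathcal A$, the function $x\mapsto\mathbf 1[x\notin\mathcal I_{\mathcal A}]$ is simple when restricted to $2^X$. It is *rigid* if it is rigid on $V$.

By (1), the following condition implies that $f$ is rigid.

> **(R)** For every filter $\mathcal A$ with $\emptyset\notin\mathcal A$, the set $B=\{i:\{i\}\in\mathcal A\}$ has at most one element, and $V\setminus B\in\mathcal I_{\mathcal A}$.

Now let $(y^x)_{x\subseteq V}$ be a family of elements of a lattice. For each tight pair $(a,b)$, define two kinds of *move*:
$$\begin{aligned}
\text{raise:}\quad&y^x\leftarrow y^x\vee(y^a\wedge y^b)&&\text{for a set }x\supseteq a\cap b,\\
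\text{lower:}\quad&y^x\leftarrow y^x\wedge(y^a\vee y^b)&&\text{for a set }x\subseteq a\cup b.
\end{aligned}$$
The *cleaning sequence* makes $2^{|V|}$ passes through all raise moves, followed by $2^{|V|}$ passes through all lower moves, each in a fixed order. It depends only on $f$ and has at most $N=2\cdot16^{|V|}$ moves.

**Lemma 1.** If $f$ is rigid on $X$, the cleaning sequence turns every $\{0,1\}$-valued family into one that is simple on $2^X$.

*Proof.* Each pass through the raise moves enlarges $\{x:y^x=1\}$ unless that family is already a filter. The first phase therefore ends with a filter $\mathcal A$. In the same way, the second phase enlarges $\{x:y^x=0\}$ from the complement of $\mathcal A$ to the ideal that this complement generates. The result is $y^x=\mathbf 1[x\notin\mathcal I_{\mathcal A}]$. ∎

## 3. Eliminating hidden variables

**Theorem 2.** Let $f:2^V\to\mathbb R$ be supermodular and rigid on $X$. There is a constant $C$, depending only on $|V|$, such that the following hold for every $m$, every supermodular $g:2^V\times\{0,1\}^m\to\mathbb R$, and every $\varepsilon\ge0$.

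(a) Suppose that $h(x)=\log\sum_ze^{g(x,z)}$ satisfies $\|h-f\|_\infty\le\varepsilon$. Then there are simple functions $d=(d_1,\dots,d_m)$ and an affine function $\ell$ such that
$$|f(x)-g(x,d(x))-\ell(x)|\le C(\varepsilon+\sqrt\varepsilon)\qquad(x\subseteq X).$$

(b) Suppose that $h(x)=\max_zg(x,z)$ satisfies $\|h-f\|_\infty\le\varepsilon$. Then there are simple functions $d=(d_1,\dots,d_m)$ such that
$$|f(x)-g(x,d(x))|\le C\varepsilon\qquad(x\subseteq X).$$

*Proof of (a).*

**Step 1: sampling rules.** Let $U_1,\dots,U_m$ be independent and uniform on $(0,1)$. A *rule* is a sequence $p=(p_1,\dots,p_m)$, where $p_t$ is a measurable function of $U_{<t}=(U_1,\dots,U_{t-1})$ taking finitely many values in $(0,1)$. Put
$$Z_t(p)=\mathbf 1[U_t\le p_t],\qquad L(p)=\prod_{t=1}^m p_t^{Z_t(p)}(1-p_t)^{1-Z_t(p)}.$$
Rules form a lattice under pointwise minimum and maximum, and $p\mapsto Z(p)$ preserves both operations. For each $t$ and each outcome, the pair $(p_t\wedge p_t',\,p_t\vee p_t')$ is a rearrangement of $(p_t,p'_t)$. Hence
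$$L(p\wedge p')\,L(p\vee p')=L(p)\,L(p').\tag{2}$$

**Step 2: the defect of a rule.** For $x\subseteq V$, let $\mu_x(z)=e^{g(x,z)-h(x)}$. This is a positive probability distribution on $\{0,1\}^m$. Define
$$R_x(p)=\frac{\mu_x(Z(p))}{L(p)},\qquad \delta_x(p)=-\mathbb E\log R_x(p).$$
Writing $Z=Z(p)$, we have
$$R_x(p)=\prod_{t=1}^m\frac{\mu_x(Z_t\mid Z_{<t})}{p_t^{Z_t}(1-p_t)^{1-Z_t}}.$$
Given $U_{<t}$, the first $t-1$ factors are determined and the $t$-th factor has mean $1$. Thus $\mathbb ER_x(p)=1$. With $\psi(r)=r-1-\log r\ge0$, it follows that
$$\delta_x(p)=\mathbb E\,\psi(R_x(p))\ge0.\tag{3}$$

The *exact rule* for $x$ is defined recursively by $p_t=\mu_x(z_t=1\mid z_{<t}=Z_{<t}(p))$. It has $R_x(p)=1$, so its defect is zero.

By definition,
$$\log R_x(p)=g(x,Z(p))-h(x)-\log L(p).\tag{4}$$
Supermodularity of $g$ and (2) therefore give, for all $a,b\subseteq V$ and all rules $p,p'$,
$$\delta_{a\cup b}(p\vee p')+\delta_{a\cap b}(p\wedge p')\le\delta_a(p)+\delta_b(p')+\Delta_h(a,b).\tag{5}$$
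The last term is at most $4\varepsilon$ if $(a,b)$ is tight for $f$. It is zero if $a$ and $b$ are comparable.

**Step 3: cleaning costs little.** Start with the family $(p^x)_{x\subseteq V}$ of exact rules and apply the cleaning sequence.

Suppose that $\delta_x(p^x)\le\eta$ for all $x$ just before a raise move. By (3) and (5),
$$\delta_{a\cap b}(p^a\wedge p^b)\le2\eta+4\varepsilon.$$
Applying (3) and (5) again, to the comparable pair $(x,a\cap b)$, gives
$$\delta_x\big(p^x\vee(p^a\wedge p^b)\big)\le3\eta+4\varepsilon.$$
The dual argument gives the same bound for a lower move. After at most $N$ moves,
$$\delta_x(p^x)\le2\cdot3^N\varepsilon\qquad\text{for all }x.\tag{6}$$
From now on, $(p^x)$ denotes the cleaned family.

**Step 4: each cleaned step reads at most one visible variable.** Fix an outcome $(U_1,\dots,U_m)$ and an index $t$.

For each $u\in(0,1)$, the map $r\mapsto\mathbf 1[u\le r]$ preserves minima and maxima. So the Boolean function
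$$y_u(x)=\mathbf 1[u\le p_t^x]$$
is the result of applying the cleaning sequence to a Boolean family. By Lemma 1, it is simple on $2^X$.

The functions $y_u$ decrease pointwise as $u$ increases, whereas distinct coordinate functions are incomparable. Hence all the $y_u$ that are nonconstant on $2^X$ equal the same coordinate $x_i$. It follows that, on $2^X$, both
$$p_t^x=\int_0^1y_u(x)\,du\qquad\text{and}\qquad Z_t(p^x)=y_{U_t}(x)$$
depend at most on this one coordinate.

Consequently, for every outcome, each $d_t(x):=Z_t(p^x)$ is simple on $2^X$. Moreover, $\ell(x):=-\log L(p^x)$ is a sum of functions of one coordinate each, so it is affine on $2^X$.

**Step 5: choosing an outcome.** Put $K=2^{|V|+1}3^N$. By (3) and (6),
$$\mathbb E\sum_{x\subseteq X}\psi(R_x(p^x))\le K\varepsilon.$$
Fix an outcome at which the sum is at most $K\varepsilon$.

For all real $v$ we have $e^v-1-v\ge v^2/(2+|v|)$. This is clear for $v\ge0$. For $v=-w<0$ it is the standard inequality $e^{-w}\ge(2-w)/(2+w)$. Solving for $|v|$ gives $|\log r|\le\psi(r)+\sqrt{2\psi(r)}$.

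By (4), for every $x\subseteq X$,
$$|h(x)-g(x,d(x))-\ell(x)|=|\log R_x(p^x)|\le K\varepsilon+\sqrt{2K\varepsilon}.$$
Since $\|h-f\|_\infty\le\varepsilon$, this proves (a).

*Proof of (b).* Use the lattice $\{0,1\}^m$ and the defect $\delta_x(z)=h(x)-g(x,z)\ge0$. Inequality (5) still holds. Start with maximizers $z^x$ and apply the cleaning sequence. Step 3 gives (6), and Lemma 1 shows that each coordinate of the cleaned $z^x$ is simple on $2^X$. ∎

To apply Theorem 2 to clones, we must handle generators with zeros. By [1, Lemma 23 and its proof], every nonzero lsm function factors as $F=R_F\cdot F^+$. Here $F^+$ is a positive lsm function of the same arity, and $R_F$ is the indicator of a conjunction of implications and constraints fixing a variable. Fix one such $F^+$ for each $F$. If $F$ is positive, then $F^+=F$.

We also use the linear functional
$$S(\varphi)=\sum_{a,b\subseteq X}\Delta_\varphi(a,b).$$
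On supermodular functions it is nonnegative, and it vanishes only on the affine ones.

**Proposition 3.** Let $f:2^V\to\mathbb R$ be supermodular and rigid on $X$. Let $\mathcal F\subseteq\mathsf{LSM}$, and suppose that $e^f\in\langle\mathcal F\rangle_\omega$. Then, on $2^X$,
$$f=\varphi_1+\dots+\varphi_r+Q,\tag{7}$$
where $r\ge0$, each $\varphi_j$ is a minor of $\log F^+$ for some $F\in\mathcal F$, and $Q$ is supermodular of degree at most two.

*Proof.* The function $e^f$ is a limit of gadgets over a finite set $\mathcal F_0\subseteq\mathcal F$, which we may assume contains no zero function. In each gadget, replace every $F$ by $R_FF^+$ and every equality by two implications.

Next replace the value $0$ in each implication or variable-fixing constraint by a small positive number. The resulting factors are positive, lsm, and of arity at most two. By continuity, these numbers can be chosen so that the gadgets still converge to $e^f$.

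Let $\mathcal M$ be the finite set of non-affine minors, on the variables $X$, of the functions $\log F^+$ with $F\in\mathcal F_0$. Applying Theorem 2(a) to the $k$-th gadget gives
$$f=\sum_{\varphi\in\mathcal M}n_{\varphi,k}\,\varphi+Q_k+o(1)\qquad\text{on }2^X.$$
Here the $n_{\varphi,k}$ are nonnegative integers. The function $Q_k$ collects $\ell$, the affine minors, and the minors of the logarithms of the added factors. It is supermodular of degree at most two.

Applying $S$ gives $\sum_\varphi n_{\varphi,k}S(\varphi)\le S(f)+o(1)$. Every $S(\varphi)$ is positive, so the integers $n_{\varphi,k}$ are bounded. Pass to a subsequence on which they are constant. Then $Q_k$ converges, and its limit is supermodular of degree at most two. ∎

## 4. Three families of rigid functions

Throughout this section, $\mathcal A$ is a filter with $\emptyset\notin\mathcal A$. We write $\mathcal I=\mathcal I_{\mathcal A}$ and $B=\{i:\{i\}\in\mathcal A\}$.

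**Lemma 4.** For $n\ge4$, the function $\theta_n$ is supermodular and rigid.

*Proof.* Put $V=\{1,\dots,n\}$ and $J=\{3,\dots,n\}$. The functions $\prod_i(1-x_i)$ and $x_1x_2x_j$ are supermodular. The remaining term $-x_1x_2$ affects only the mixed difference in coordinates $1$ and $2$. For $\theta_n$, that difference is
$$\prod_{j\in J}(1-x_j)+\sum_{j\in J}x_j-1\ge0.$$
So $\theta_n$ is supermodular.

We have $\theta_n(\emptyset)=1$, $\theta_n(x)=|x|-3$ if $\{1,2\}\subseteq x$, and $\theta_n(x)=0$ otherwise. The following pairs are therefore tight:

- **(T1)** $(a,b)$ with $a\cap b\ne\emptyset$ and $\{1,2\}\not\subseteq a\cup b$.
- **(T2)** $(a,b)$ with $\{1,2\}\subseteq a\cap b$.
- **(T3)** $(\{1\},\{2\})$, and $(\{1,j\},\{2,j\})$ for $j\in J$.

Call a two-element set other than $\{1,2\}$ a *link*. By (T1) and (T3), any two intersecting links form a tight pair. We verify (R).

*The set $B$ has at most one element.* There are three cases to exclude.

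- If $1,2\in B$, then (T3) gives $\emptyset\in\mathcal A$, a contradiction.
- Suppose distinct $j,k\in J$ lie in $B$. Intersecting the links $\{1,j\},\{1,k\}\in\mathcal A$ gives $1\in B$. Likewise $2\in B$, which is the first case.
- Suppose $i\in\{1,2\}$ and $j\in J$ lie in $B$. Choose $k\in J\setminus\{j\}$, which is possible as $n\ge4$. Intersecting $\{i,k\}$ and $\{j,k\}$ gives $k\in B$, which is the second case.

*If $i\in\{1,2\}\setminus B$ and $j\in J\setminus B$, then $\{i,j\}\in\mathcal I$.* This is immediate unless $\{i,j\}\in\mathcal A$. In that case no other link meeting $\{i,j\}$ lies in $\mathcal A$, since otherwise $i$ or $j$ would lie in $B$. Choose $k\in J\setminus\{j\}$. The links $\{i,k\}$ and $\{j,k\}$ lie in $\mathcal I$ and form a tight pair. Their union contains $\{i,j\}$, so $\{i,j\}\in\mathcal I$.

*The set $V\setminus B$ lies in $\mathcal I$.* Suppose first that $B\subseteq J$. By (T3), $\{1,2,j\}\in\mathcal I$ for every $j$ in the nonempty set $J\setminus B$. Taking unions by (T2) gives $V\setminus B\in\mathcal I$.

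If $B=\{1\}$, all links $\{2,j\}$ lie in $\mathcal I$. Taking unions by (T1) gives $V\setminus\{1\}\in\mathcal I$. The case $B=\{2\}$ is symmetric. ∎

**Lemma 5.** For $s\ge4$, the component count $\kappa$ on the edge set $V$ of $K_s$ is supermodular and rigid.

*Proof.* We have $\kappa=s-r$, where $r$ is the rank function of the cycle matroid. So $\kappa$ is supermodular, and $(a,b)$ is tight exactly when $r(a)+r(b)=r(a\cup b)+r(a\cap b)$. In particular, the following pairs are tight:

- **(G1)** Two subsets of one forest.
- **(G2)** Two triangles sharing an edge.
- **(G3)** A triangle and an edge outside it.
- **(G4)** A triangle and a set containing at least two of its edges.

By (G1), $|B|\le1$, and every forest avoiding $B$ lies in $\mathcal I$.

We claim that every triangle avoiding $B$ lies in $\mathcal I$. If $B\ne\emptyset$, such a triangle is outside $\mathcal A$ by (G3).

Suppose that $B=\emptyset$. By (G2), each copy of $K_4$ has at most one triangle in $\mathcal A$, so it has three triangles in $\mathcal I$. The union of two of them lies in $\mathcal I$ by (G2). Adding the third by (G4) puts the whole $K_4$ in $\mathcal I$. Every triangle lies in some $K_4$, which proves the claim.

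Choose a vertex $v$ that is not an endpoint of an edge in $B$. The star at $v$ lies in $\mathcal I$. By (G4), we may add to it, one at a time, all triangles through $v$ that avoid $B$. The resulting set is $V\setminus B$, so (R) holds. ∎

**Lemma 6.** Every supermodular $f:2^X\to\mathbb R$ with $X\ne\emptyset$ extends to a supermodular $\tilde f:2^V\to\mathbb R$, for some $V\supseteq X$, that is rigid on $X$.

*Proof.* By adding an affine function, which can be subtracted again at the end, we may assume that $f$ is nonincreasing and nonnegative. Let $M=f(\emptyset)$.

For each $T\subseteq X$, introduce two new elements $a_T,b_T$, called *partners*. Let $W$ be the set of new elements, and let $V=X\cup W$. For $x\subseteq X$ and $u\subseteq W$, define
$$\tilde f(x\cup u)=f(x)\,\mathbf 1[u=\emptyset]+\sum_{T\subseteq X}\mathbf 1[a_T,b_T\in u]\,\Big(M|x\setminus T|+M|u\setminus\{a_T,b_T\}|-f(T)\Big).$$
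This agrees with $f$ on $2^X$.

*Supermodularity.* The first term has nonnegative mixed differences because $f$ is supermodular, nonincreasing and nonnegative. The sum consists of monomials with nonnegative coefficients, together with the terms $-f(T)u_{a_T}u_{b_T}$.

So only the mixed difference in $a_T,b_T$ needs checking. At $x\cup u$ with $a_T,b_T\notin u$, it equals
$$f(x)\mathbf 1[u=\emptyset]+M|x\setminus T|+M|u|-f(T).$$
If $u=\emptyset$ and $x\subseteq T$, this is $f(x)-f(T)\ge0$. Otherwise it is at least $M-f(T)\ge0$.

*Tight pairs.* Call distinct $v,w\in W$ *compatible* if they are not partners. There are at least two pairs of partners, so the compatibility graph is connected. The following pairs are tight:

- **(E1)** $(T\cup\{a_T\},\,T\cup\{b_T\})$, by the preceding calculation.
- **(E2)** Any two sets between $\{v\}$ and $X\cup\{v,w\}$, for compatible $v,w$. Indeed, $\tilde f$ vanishes on this interval.

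*Rigidity.* If every subset of $X$ lies in $\mathcal I$, there is nothing to prove. Otherwise, take any $T\subseteq X$ outside $\mathcal I$. Then $T\in\mathcal A$.

Suppose that a compatible pair $\{v,w\}$ lies in $\mathcal A$. Intersecting it with $T\cup\{w\}$ by (E2) gives $\{w\}\in\mathcal A$. Then $\{w,w'\}\in\mathcal A$ for every $w'$ compatible with $w$, and the argument repeats. By connectivity, all singletons of $W$ lie in $\mathcal A$. Now (E1), applied to $a_\emptyset,b_\emptyset$, gives $\emptyset\in\mathcal A$, a contradiction.

Hence all compatible pairs and all singletons of $W$ lie outside $\mathcal A$, and therefore in $\mathcal I$.

Fix $v\in W$. Since $T\cup\{v\}\notin\mathcal I$ and $\{v\}\in\mathcal I$, (E2) shows that $\{i,v\}\notin\mathcal I$ for some $i\in T$. If $w$ is compatible with $v$, then $\{i,w\}\notin\mathcal I$ as well. Otherwise its union with $\{v,w\}$ would lie in $\mathcal I$ by (E2), and that union contains $\{i,v\}$.

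By connectivity, $\{i,w\}$ lies outside $\mathcal I$, and hence in $\mathcal A$, for every $w\in W$. Applying (E1) to $a_{\{i\}},b_{\{i\}}$ gives $\{i\}\in\mathcal A$.

There is no other $j\in X$ with $\{j\}\in\mathcal A$, since intersecting $\{i,v\}$ and $\{j,v\}$ would give $\{v\}\in\mathcal A$. Thus every $T\subseteq X$ outside $\mathcal I$ contains the same element $i$. Conversely, every set containing $i$ is outside $\mathcal I$, by (1). So $\mathbf 1[x\notin\mathcal I]=x_i$ on $2^X$. ∎

## 5. Proofs of the main theorems

For a function $\varphi$ of $n$ Boolean variables, put
$$\tau(\varphi)=\sum_x(-1)^{|x|}\varphi(x).$$
This linear functional vanishes on functions of degree less than $n$. In particular, it vanishes on minors of functions of arity less than $n$. For $n\ge4$, we have $\tau(\theta_n)=1$.

**Proof of Theorem A.** By Lemma 4, $\Theta_{n,\beta}$ is lsm, and Proposition 3 applies to $f=\beta\theta_n$ with $X=V$.

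*Part 1.* If $\Theta_{n,\beta}\in\langle\mathsf{LSM}_{n-1}\rangle_\omega$, then $\tau$ vanishes on every term on the right of (7). This gives $\beta=0$, a contradiction.

*Part 2.* Let $\mathcal M$ be the finite set of non-affine $n$-ary minors of the functions $\log F^+$, for nonzero $F\in\mathcal F$. If $\Theta_{n,\beta}\in\langle\mathcal F\cup\mathsf{LSM}_{n-1}\rangle_\omega$, then (7) gives
$$\beta\theta_n=\sum_{\varphi\in\mathcal M}n_\varphi\,\varphi+Q',$$
where the $n_\varphi$ are nonnegative integers and $Q'$ is supermodular of degree less than $n$. Hence
$$\sum_\varphi n_\varphi S(\varphi)\le\beta S(\theta_n),\qquad \beta=\sum_\varphi n_\varphi\tau(\varphi).$$
For $\beta$ in a bounded interval, the inequality allows only finitely many vectors $(n_\varphi)$. The equation then allows only finitely many $\beta$.

A countable set of generators has countably many finite subsets. Together with $\mathsf{LSM}_{n-1}$, it therefore generates $\Theta_{n,\beta}$ for only countably many $\beta$.

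*Part 3.* An $n$-ary minor of $\alpha\theta_n$ has $\tau=\alpha$ if the substitution permutes the variables. Otherwise the substitution omits a variable, and $\tau=0$. So if $\Theta_{n,\beta}\in\mathcal C_A$, applying $\tau$ to (7) expresses $\beta$ as a finite sum of elements of $A$. The converse follows from $\Theta_{n,\alpha}\Theta_{n,\alpha'}=\Theta_{n,\alpha+\alpha'}$. ∎

**Proof of Theorem B.** Suppose that $\langle\mathcal F\cup\mathsf{LSM}_2\rangle_\omega=\mathsf{LSM}$. Let $e^f$ be a positive lsm function on $2^X$. We may assume $X\neq\emptyset$, since constants belong to $\mathsf{LSM}_2$.

Let $\tilde f$ be the extension from Lemma 6. Then $e^{\tilde f}$ lies in the clone, so Proposition 3 gives a decomposition (7) of $f$. Terms arising from $\mathsf{LSM}_2$ can be absorbed into $Q$. A supermodular quadratic is an affine function plus terms $c_{ij}x_ix_j$ with $c_{ij}\ge0$, so $e^Q$ is a product of members of $\mathsf{LSM}_2$. Exponentiating (7) gives the required product.

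Conversely, suppose that every positive lsm function is such a product. Minors can be implemented using unary functions, so the clone contains every positive lsm function. The factorization $F=R_FF^+$ then shows that it contains all of $\mathsf{LSM}$. It contains nothing else, because $\mathsf{LSM}$ is a clone [1, Lemma 7]. ∎

**Proof of Theorem C.**

*Part 1.* The chromatic polynomial of $K_s$ is
$$\sum_x(-1)^{|x|}t^{\kappa(x)}=t(t-1)\cdots(t-s+1).$$
Differentiating at $t=1$ gives $\tau(\kappa)=(-1)^s(s-2)!\ne0$. Suppose that $q^\kappa\in\langle\mathsf{LSM}_k\rangle_\omega$ with $k<\binom s2$. Lemma 5 and Proposition 3 then give $\tau(\kappa\log q)=0$, a contradiction.

*Part 2.* Consider the following inequality for a function $\varphi$ on subsets of $\{1,2,3,4\}$, where $134$ stands for $\{1,3,4\}$, and so on:
$$\varphi(3)+\varphi(4)+\varphi(12)+\varphi(134)+\varphi(234)\ge\varphi(13)+\varphi(14)+\varphi(23)+\varphi(24)+\varphi(34).\tag{8}$$
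Ingleton's inequality [10] states that (8) holds for $\varphi(x)=-\dim\sum_{i\in x}W_i$, for any four subspaces $W_i$ of a finite-dimensional vector space.

Let $r$ be the rank function of a representable matroid. Every four-variable minor of $-r$ has the form above, up to an additive constant. To see this, pass to the quotient by the span of the elements fixed to $1$, and let $W_i$ be the span of the elements replaced by $x_i$.

Inequality (8) also holds for each $x_ix_j$, and it holds with equality for affine functions. So if $\Theta_{4,\beta}\in\langle\mathcal R\cup\mathsf{LSM}_2\rangle_\omega$, then (7) shows that $\theta_4$ satisfies (8). But for $\theta_4$ the left side is $-1$ and the right side is $0$. ∎

**Proof of Theorem D.** Substituting simple functions for variables does not increase the degree. Thus $\tau$ vanishes on $x\mapsto g(x,d(x))$, and also on affine functions.

Let $\varepsilon$ be the first distance in the statement. Lemma 4 and Theorem 2(a) give
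$$\beta=\tau(\beta\theta_n)\le2^nC(\varepsilon+\sqrt\varepsilon).$$
Hence $\varepsilon\ge\min(\gamma,\gamma^2)$, where $\gamma=\beta/(2^{n+1}C)$.

If instead $\varepsilon$ is the second distance, Theorem 2(b) gives $1\le2^nC\varepsilon$. We may take $C\ge1$, and then $c_n=(2^{n+1}C)^{-2}$ works for both bounds. ∎
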